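\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dsr}{\textsc{DSR}$_{\mathrm{TS}}$}
\newcommand{\satr}{\textsc{SATR}}

\title{TS-Reconfiguration of Dominating Sets\\ in circle and planar graphs of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two dominating sets of a graph, seen as collections of tokens, we ask whether the first can be
turned into the second by sliding one token at a time along an edge while the graph stays dominated.
Bousquet and Joffard proved that this problem is PSPACE-complete in circle graphs. They asked about
outerplanar graphs, which are at once circle graphs and planar graphs of treewidth at most $2$.

We prove that the problem is PSPACE-complete in circle graphs of treewidth at most $5$, and in planar
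graphs of treewidth at most $3$. The best previous bound on the treewidth was $12$, in unrestricted
graphs. Since the problem is polynomial in forests, treewidth $2$ is the only value left open.

\medskip
\noindent\textbf{Keywords:} reconfiguration, dominating sets, token sliding, circle graphs, planar
graphs, treewidth.
\end{abstract}

\section{Introduction}

In a reconfiguration problem we are given two solutions of a combinatorial problem, and we want to know
whether one can be changed into the other by small steps, each of which again gives a solution. This
question has been studied for satisfiability, colorings, independent sets and many other problems; see
the surveys~\cite{Heuvel,Nishimura}. The present paper is about dominating sets.

A multiset $D$ of vertices of a graph $G$ is a \emph{dominating set} if every vertex of $G$ lies in $D$
or has a neighbor in $D$. We view $D$ as a collection of tokens. Under the \emph{token sliding} rule
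(TS), a move takes one token to an adjacent vertex. As in~\cite{BDO,BJ}, several tokens may share a
vertex, although our results also hold when this is forbidden. We study the following problem.

\smallskip
\noindent\textsc{Dominating Set Reconfiguration under Token Sliding} (\dsr)\\
\textbf{Input:} A graph $G$ and two dominating sets $D_s,D_t$ of $G$.\\
\textbf{Output:} Is there a sequence of moves from $D_s$ to $D_t$ that visits only dominating sets?

\paragraph{Dominating set reconfiguration and treewidth.}
Haddadan et al.~\cite{Haddadan} studied the complexity of reconfiguring dominating sets when tokens are
added and removed. For token sliding, Bonamy, Dorbec and Ouvrard~\cite{BDO} proved PSPACE-completeness in
split graphs, bipartite graphs and graphs of bounded treewidth. They also gave polynomial algorithms for
cographs and for dually chordal graphs, which include trees. K\v{r}i\v{s}\v{t}an and Svoboda~\cite{KS}
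showed how to find a shortest sequence in trees and interval graphs. Bousquet and Joffard~\cite{BJ} proved
that \dsr{} is polynomial in circular-arc graphs and PSPACE-complete in circle graphs. Their reduction
gives no bound on the treewidth, and they left the case of outerplanar graphs open.

Hardness at bounded treewidth, even for planar graphs, goes back to the methods of Wrochna~\cite{Wrochna}
and van der Zanden~\cite{Zanden}, which leave the constant unspecified. Bousquet, Deschamps, Mary, Mouawad
and Pierron~\cite{BDMMP} obtained the first explicit constants: \dsr{} is PSPACE-complete for treewidth
$12$ and for pathwidth $18$. To our knowledge these are the best bounds so far. For the related problem of
independent set reconfiguration, Abbas, Hamieh, Mouawad and Slim~\cite{AHMS} recently proved NP-hardness
at treewidth $4$.

\paragraph{Our contribution.}
Our first result strengthens both the hardness theorem of~\cite{BJ} and the two bounds of~\cite{BDMMP}.

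\begin{theorem}\label{thm:circle}
\dsr{} is PSPACE-complete in circle graphs of treewidth at most $5$ and pathwidth at most $11$.
\end{theorem}

For planar graphs the same method gives a smaller treewidth.

\begin{theorem}\label{thm:planar}
\dsr{} is PSPACE-complete in planar graphs of treewidth at most $3$.
\end{theorem}

The idea of both proofs is as follows. Each variable of a formula becomes a tape with a head. The tapes
are arranged in a ring, and each is tied to the next by a single inequality. These inequalities force all
heads to show almost the same time, so that the clauses can be tested one after the other as time passes.
Each inequality is then represented by a path carrying a fixed number of tokens. Its slack is never large
enough to spare a token, and this keeps every token close to its own part of the graph.

Several ingredients have precedents. Synchronized heads on tapes are the basis of~\cite{BDMMP}, where the
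tapes interact through a common alphabet. A shared counter that gives each test its own time is used
in~\cite{AHMS}. Passing information through inequalities is a familiar device in geometric
reductions~\cite{MS}. Our guards play the role of the dead-end intervals of~\cite{BJ}.

Table~\ref{tab} compares our results with the earlier ones. We do not settle the outerplanar case. More
generally, the complexity of \dsr{} remains open at treewidth $2$, and in circle graphs of treewidth $3$
or $4$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Class & Previously & This paper\\ \hline
Circle graphs & no bound~\cite{BJ} & $5$\\
Planar graphs & an unspecified constant & $3$\\
All graphs & $12$~\cite{BDMMP} & $3$\\ \hline
\end{tabular}
\caption{Treewidth at which \dsr{} is known to be PSPACE-complete.}\label{tab}
\end{table}

\section{Preliminaries}

Graphs are finite and simple. A token on $v$ \emph{dominates} the closed neighborhood $N[v]$. The problem
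\dsr{} is in PSPACE, since the moves can be guessed one by one and NPSPACE${}={}$PSPACE.

A \emph{tree decomposition} of $G$ is a tree whose nodes are sets of vertices, called \emph{bags}, such
that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its width
is the largest size of a bag minus one. The \emph{treewidth} of $G$ is the least width of a tree
decomposition, and the \emph{pathwidth} is the least width when the tree is a path.

A \emph{circle graph} is an intersection graph of chords of a circle. Equivalently, it is given by a word
in which every vertex occurs twice, two vertices being adjacent exactly when their occurrences alternate.
We write $v^+$ and $v^-$ for the first and second occurrence of $v$. Replacing one occurrence of $v$ by
$wvw$ adds a vertex $w$ adjacent only to $v$, so circle graphs are closed under adding pendant vertices.

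To \emph{guard} a vertex $v$ is to add a path $vv'v''$ with two new vertices, and to put a \emph{guard
token} on $v'$. Since $v''$ must stay dominated, this token cannot leave $\{v',v''\}$ while no other token
is there.

We use two known results. An instance of \textsc{Satisfiability Reconfiguration} (\satr) is a CNF formula
$F$ with two satisfying assignments $A_s,A_t$. It is a yes-instance if $A_t$ can be reached from $A_s$ by
flipping one variable at a time, with $F$ satisfied throughout.

\begin{theorem}[Gopalan et al.~\cite{GKMP}]\label{thm:sat}
\satr{} is PSPACE-complete.
\end{theorem}

\begin{theorem}[K\v{r}i\v{s}\v{t}an and Svoboda~\cite{KS}]\label{thm:tree}
Let $\mathcal S$ be a family of subtrees of a tree. If two multisets of vertices have the same size and
both meet every member of $\mathcal S$, then one can be transformed into the other by sliding tokens along
edges, so that every intermediate multiset meets every member of $\mathcal S$.
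\end{theorem}

\section{PSPACE-hardness for rings of tapes}\label{sec:rings}

A \emph{tape} is a sequence of \emph{cells} numbered $0,\dots,L$, with $L\ge1$. Each cell carries two
integers $p,q$ and a bit $s$. Two consecutive cells differ in exactly one of these three values, by
exactly one. A \emph{ring} is a list of tapes $T_0,\dots,T_N$, with $N\ge1$ and indices taken modulo
$N+1$.

A \emph{state} $h$ selects a cell $h_i$ on each tape $T_i$. We write $p_i,q_i,s_i$ for the values of this
cell, and we call $d_i=q_i-p_{i+1}$ a \emph{gap}. The state is \emph{valid} if all gaps are nonnegative
and $s_i=1$ for at least one $i$. A \emph{shift} replaces one $h_i$ by $h_i\pm1$. Two valid states are
\emph{connected} if a sequence of shifts leads from one to the other through valid states.

A ring has \emph{type $2$} if all gaps of all valid states are at most $1$. It has \emph{type $3$} if
they are at most $2$ and every cell has $s=1$. We will use type $2$ for circle graphs and type $3$ for
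planar graphs. In this section we build, for each $k\in\{2,3\}$, a ring of type $k$ from an instance
$(F,A_s,A_t)$ of \satr.

\subsection{The reduction}

Take two copies $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_n)$ of the variables of $F$. Let $\Phi(X,Y)$ say
that $F(X)$ and $F(Y)$ hold and that $X$ and $Y$ differ in at most one coordinate. The last condition
takes four clauses for each pair of coordinates, so $\Phi$ is a CNF formula of polynomial size. Let
$c_1,\dots,c_m$ be its clauses, and put $\theta=3m+4$.

A \emph{track} is a sequence of cells whose pairs $(p,q)$ run through
$(0,0),(1,1),\dots,(\theta,\theta)$, with one \emph{corner} between $(t,t)$ and $(t+1,t+1)$. The track is
\emph{high at $t$} if this corner is $(t,t+1)$, and \emph{low at $t$} if it is $(t+1,t)$. We define a
track $R$, and a track $B_\lambda$ for each of the $4n$ literals $\lambda$. For each clause $c_j$, one
cell of $R$ is called its \emph{test cell}.

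\begin{itemize}
\item Let $k=3$. All cells have $s=1$. The track $R$ is low at $3j$ for $1\le j\le m$, and high
elsewhere. The test cell of $c_j$ is the corner $(3j+1,3j)$. The track $B_\lambda$ is high at $3j$ when
$\lambda\in c_j$, and low elsewhere.
\item Let $k=2$. We start with $R$ everywhere high with $s=1$, and $B_\lambda$ everywhere low with $s=0$.
For $1\le j\le m$, we replace the cell $(3j,3j)$ of $R$ by three copies with $s=1,0,1$. The middle copy is
the test cell of $c_j$. When $\lambda\in c_j$, we also replace the cell $(3j,3j)$ of $B_\lambda$ by three
copies with $s=0,1,0$.
\end{itemize}

Let $T_0=R$. The tapes $T_1,\dots,T_N$, with $N=2n$, correspond to the variables of $\Phi$. The tape of
$x_i$ consists of $B_{\overline{x_i}}$ and $B_{x_i}$ glued at their cell $(0,0)$. The tape of $y_i$
consists of $B_{\overline{y_i}}$ and $B_{y_i}$ glued at their cell $(\theta,\theta)$. The glued cell is
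the \emph{fold} of the tape. When the selected cell is not the fold, it lies on the track of exactly one
literal, and we give the variable the value that makes this literal true. This value can change only at
the fold.

For an assignment $A$ of the variables of $F$, let $h_A$ be the state in which every tape is at $(0,0)$
and $Y$ has value $A$. It is valid.

\subsection{Basic properties of the ring}

\begin{lemma}\label{lem:spread}
Consider a valid state and two indices $i,j$.
\begin{enumerate}[(i)]
\item If $p_i\le t<q_j$, then one of $T_i,T_{i+1},\dots,T_j$ is at a high corner $(t,t+1)$.
\item We have $q_j-p_i\le k-1$ and $|p_i-p_j|\le 2$. In particular, the ring has type $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the first of $T_i,T_{i+1},\dots,T_j$ with $q>t$. It has $p\le t$, because either it is $T_i$, or its
value $p$ is at most the value $q$ of the previous tape. Since $|p-q|\le1$ on all cells, this proves~(i).

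In (i), distinct values of $t$ need distinct tapes. If $k=2$, only $T_0$ has high corners, so there is at
most one such $t$. If $k=3$, only $T_0$ can be high at a value that is not a multiple of $3$, so there
cannot be three consecutive such values. Hence $q_j-p_i\le k-1$. The bound on $|p_i-p_j|$ follows from
$p_j\le q_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $(X,Y)$ satisfy $\Phi$, and keep each of $T_1,\dots,T_N$ on the track of its true literal. Then the
state with all tapes at $(0,0)$ is connected to the state with all tapes at $(\theta,\theta)$.
\end{lemma}
\begin{proof}
Suppose that all tapes have just reached $(t,t)$, with $t<\theta$. If $k=2$ and $t=3j$, we first cross
the tripled cells. We bring the tape of a true literal of $c_j$ to its copy with $s=1$, and then bring
$T_0$ to its last copy. Now $s_0=1$, so the other tapes can go to their last copies.

In all cases some tape $T_i$ is high at $t$. If $k=3$ and $t=3j$ with $1\le j\le m$, it is the tape of a
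true literal of $c_j$; otherwise it is $T_0$. We shift $T_i$ to $(t,t+1)$. Then we bring
$T_{i+1},T_{i+2},\dots,T_{i-1}$ to $(t+1,t+1)$, one after the other. While one of them moves, its
predecessor has $q=t+1$ and its successor has $p=t$, so the gaps stay nonnegative. Finally we shift $T_i$
to $(t+1,t+1)$. Throughout these shifts $s_0=1$.
\end{proof}

\subsection{Safeness of the reduction}

\begin{lemma}\label{lem:ring}
The states $h_{A_s}$ and $h_{A_t}$ are connected if and only if $(F,A_s,A_t)$ is a yes-instance of \satr.
\end{lemma}
\begin{proof}
Let $A$ and $A'$ satisfy $F$ and differ by one flip. By Lemma~\ref{lem:sweep} with $(X,Y)=(A',A)$, we can
go from $h_A$ to a state with all tapes at $(\theta,\theta)$. There the tapes of $Y$ are at their folds.
By Lemma~\ref{lem:sweep} with $(X,Y)=(A',A')$, used backwards, we reach $h_{A'}$. This proves one
direction.

Conversely, consider a sequence of shifts from $h_{A_s}$ to $h_{A_t}$ through valid states. Call a state
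an \emph{$X$-state} if the tape of some $x_i$ is at its fold, and define \emph{$Y$-states} likewise. By
Lemma~\ref{lem:spread}(ii), we have $p_0\le2$ in an $X$-state and $p_0\ge3m+2$ in a $Y$-state. A
\emph{pass} is a contiguous part of the sequence that goes from an $X$-state to a $Y$-state or conversely,
and whose inner states are of neither kind. All inner states of a pass give the same value to $(X,Y)$.

This value satisfies $\Phi$. Indeed, the test cell of $c_j$ has $3\le p\le 3m+1$, so $T_0$ visits it in an
inner state of the pass. Consider that state. If $k=3$, then $p_1\le q_0=3j<p_0\le q_N$. By
Lemma~\ref{lem:spread}(i), one of $T_1,\dots,T_N$ is at a high corner $(3j,3j+1)$, so its literal belongs
to $c_j$. If $k=2$, then
\[
3j=q_0\ge p_1\ge q_1\ge\dots\ge p_N\ge q_N\ge p_0=3j,
\]
so all tapes are at $(3j,3j)$. As $s_0=0$, another tape has $s=1$, and its literal belongs to $c_j$.

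The sequence starts and ends with $X$-states. If it has no pass, then it has no $Y$-state, and $A_s=A_t$.
Otherwise, $Y=A_s$ in the first pass and $Y=A_t$ in the last one. Between two consecutive passes, either
no $X$-state or no $Y$-state occurs, so these passes agree on $X$ or on $Y$. Within a pass, $X$ and $Y$
satisfy $F$ and differ by at most one flip. Hence $A_t$ is reachable from $A_s$.
\end{proof}

\section{Encoding a ring with tokens}\label{sec:tokens}

Fix $k\in\{2,3\}$ and the ring of type $k$ built above. We define a set of \emph{positions}, partitioned
into paths called \emph{homes}, and a family of sets of positions called \emph{constraints}. Tokens will
slide inside their homes and will have to meet every constraint. Sections~\ref{sec:circle}
and~\ref{sec:planar} turn this system into a graph.

\subsection{The construction}

\paragraph{Gates.}
The passage between the cells $j-1$ and $j$ of $T_i$ is the $j$-th \emph{gate} of $T_i$. In a state $h$,
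it is \emph{closed} if $j\le h_i$ and \emph{open} otherwise. The \emph{counters} are the gaps $d_i$ and,
when $k=2$, the bits $s_i$. In a valid state, every counter lies between $0$ and $k-1$. Closing a gate
changes exactly one counter. The gate is a \emph{waiver} if this counter increases by one, and a
\emph{pin} if it decreases by one. A gate is \emph{strict} in a state if it is an open waiver or a closed
pin.

\paragraph{Lanes.}
Each counter $d$ receives a home called its \emph{lane}. This is a path on positions $1,\dots,M+k-1$,
where $M$ is chosen below. Its \emph{windows} are the sets $I_a=\{a,\dots,a+k-1\}$ for $1\le a\le M$. If
$d=d_i$, the \emph{left gates} of the lane are the gates of $T_i$ that change $q_i$, and its \emph{right
gates} are the gates of $T_{i+1}$ that change $p_{i+1}$. If $d=s_i$, the left gates are the gates of $T_i$
that change $s_i$, and there are no right gates.

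Number the left gates $1,\dots,\ell$ in the order of their tape, and put $a_0=1$. For $r=1,\dots,\ell$:
\begin{itemize}
\item if gate $r$ is a waiver, then $a_r=a_{r-1}+1$ and the gate \emph{acts on} the window $I_{a_{r-1}}$;
\item if gate $r$ is a pin, then $a_r=a_{r-1}+k-1$ and the gate \emph{acts on} the position $a_r-1$.
\end{itemize}
The right gates are placed in the same way, counting positions from the other end of the lane. This gives
numbers $a'_0,\dots,a'_{\ell'}$. Let $d^0$ be the value of $d$ when all gates are open. We take the
smallest $M\ge a_\ell+a'_{\ell'}$ such that $M+d^0$ is a positive multiple of $k$. The lane carries
$\kappa=(M+d^0)/k$ tokens.

In the lane of $d_i$, we write $\rho_i$ for the position $a_\ell$ and $\pi_{i+1}$ for the next one. The
positions up to $\rho_i$ form the \emph{$q$-half} of $T_i$, and the others form the \emph{$p$-half} of
$T_{i+1}$. Each half is read from its end of the lane towards its \emph{terminal}, which is $\rho_i$ or
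$\pi_{i+1}$. In the lane of $s_i$, we write $\sigma_i$ for the last position.

\paragraph{Pairs and constraints.}
The $j$-th gate of a tape receives two homes $\alpha_j\beta_j$ and $f_jg_j$. They are called \emph{pairs}
and carry one token each. (We omit the index of the tape.) Put $z_j=\beta_j$ if the gate is a waiver, and
$z_j=\alpha_j$ if it is a pin. The sequence $\alpha_1,\beta_1,\dots,\alpha_L,\beta_L$ is the \emph{chain}
of the tape. The constraints are:
\begin{enumerate}[(C1)]
\item the sets $\{\alpha_j,\beta_j\}$, $\{f_j,g_j\}$ and $\{f_j,z_j\}$ for every gate, and
$\{\beta_j,\alpha_{j+1}\}$ for consecutive gates;
\item for every window $I$, the set $I\cup\{g_j\}$ if a waiver $j$ acts on $I$, and the set $I$ otherwise;
\item the set $\{a,g_j\}$ for every pin $j$, where $a$ is the position it acts on;
\item when $k=2$, the set $K=\{\sigma_0,\dots,\sigma_N\}$.
\end{enumerate}
A \emph{placement} is a multiset of positions that has the prescribed number of tokens in each home and
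meets every constraint. Two placements are \emph{connected} if one can be transformed into the other
through placements, by sliding tokens along the edges of their homes.

\subsection{Basic properties of placements}

The \emph{demands} of a lane in a state are its windows on which no closed waiver acts, together with the
singletons on which a closed pin acts.

\begin{lemma}\label{lem:lane}
In any state, the smallest set meeting all demands of the lane of $d$ has size
$\kappa-\lfloor d/k\rfloor$. For the lane of $s_i$, the smallest such set that contains $\sigma_i$ has
size $\kappa+1-s_i$.
\end{lemma}
\begin{proof}
The closed left gates are the first $r$ ones, and the closed right gates are the first $r'$ ones, for some
$r,r'$. Let $\nu$ be the total number of closed pins on the lane. Each window $I_a$ with $a<a_r$ either is
acted on by a closed waiver, or contains the position of a closed pin. The same holds for the last
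$a'_{r'}-1$ windows. The other
\[
E=M-(a_r-1)-(a'_{r'}-1)
\]
windows are consecutive, are all demands, and avoid the $\nu$ distinct positions of the closed pins.
Meeting $E$ consecutive windows takes exactly $\lceil E/k\rceil$ positions, so the minimum is
$\nu+\lceil E/k\rceil$.

Closing a waiver decreases $k\nu+E$ by one. Closing a pin changes it by $k-(k-1)=+1$. Hence
$k\nu+E=M-(d-d^0)=k\kappa-d$, and the minimum is $\kappa-\lfloor d/k\rfloor$.

In the lane of $s_i$ we have $k=2$, and $\sigma_i$ lies only in the last window. So the minimum for sets
containing $\sigma_i$ is $\nu+1+\lceil(E-1)/2\rceil=\lceil(2\kappa+1-s_i)/2\rceil=\kappa+1-s_i$.
\end{proof}

By (C1), the tokens of a placement on the chain of $T_i$ are on
$\beta_1,\dots,\beta_{h_i},\alpha_{h_i+1},\dots,\alpha_L$ for some $h_i$. This defines the \emph{state of
the placement}. Note that gate $j$ is strict exactly when $z_j$ is empty. In that case $f_j$ is occupied
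and $g_j$ is empty. A constraint is \emph{private} to a token if no other token meets it and this token
does.

\begin{lemma}\label{lem:private}
Let $D$ be a placement.
\begin{enumerate}[(i)]
\item The state of $D$ is valid, and $s_i=1$ whenever $\sigma_i$ is occupied.
\item The token of a pair has this pair as a private constraint. Every token of a lane has a private
constraint of kind (C2) or (C3) which either contains no $g_j$, or contains the $g_j$ of a strict gate.
\end{enumerate}
\end{lemma}
\begin{proof}
The constraint that corresponds to a demand either contains no $g_j$, or contains the $g_j$ of a strict
gate, which is empty. So the $\kappa$ tokens of each lane meet all its demands. By Lemma~\ref{lem:lane},
all gaps are nonnegative, and $s_i=1$ if $\sigma_i$ is occupied. Together with (C4) when $k=2$, this
proves (i).

As the state is valid, every counter lies between $0$ and $k-1$. By Lemma~\ref{lem:lane}, no $\kappa-1$
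tokens meet all demands of a lane. So each token of a lane is the only one to meet some demand, and the
corresponding constraint is private to it. The statement on pairs is clear.
\end{proof}

\begin{lemma}\label{lem:placements}
For every valid state $h$, a placement $D_h$ with state $h$ can be built in polynomial time. Two valid
states $h,h'$ are connected if and only if $D_h$ and $D_{h'}$ are connected.
\end{lemma}
\begin{proof}
We put the tokens of the chains according to $h$. We occupy $f_j$ if gate $j$ is strict, and $g_j$
otherwise. On each lane we take $\kappa$ positions meeting all demands, as in the proof of
Lemma~\ref{lem:lane}; on the lane of $s_i$, we include $\sigma_i$ if $s_i=1$. This is a placement $D_h$.

Every placement $D$ with state $h$ is connected to $D_h$. To see this, first slide the token from $f_j$ to
$g_j$ for each gate that is not strict and has $f_j$ occupied. This is allowed since $z_j$ is occupied.
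Now the constraints (C2) and (C3) are met exactly when the demands are. The demands are subpaths, so
Theorem~\ref{thm:tree} lets us rearrange the lanes one by one. When $k=2$, the placement $D$ occupies some
$\sigma_i$, and by Lemma~\ref{lem:private}(i) so does $D_h$. On that lane we add $\{\sigma_i\}$ to the
family of subpaths, so that $K$ is always met.

Suppose that two valid states $h,h'$ differ by a shift across gate $j$. This gate is strict in one of
them, say $h$. Then $D_h$ occupies $f_j$, so sliding the token of the pair $\alpha_j\beta_j$ keeps every
constraint met. We obtain a placement with state $h'$, which is connected to $D_{h'}$.

Conversely, a slide between two placements either keeps the state or changes it by a shift. All these
states are valid by Lemma~\ref{lem:private}(i).
\end{proof}

\section{PSPACE-hardness for circle graphs}\label{sec:circle}

In this section $k=2$. Each tape $T_i$ has three \emph{strands}: its $p$-half, its $q$-half and the lane
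of $s_i$. They end at the terminals $\pi_i$, $\rho_i$ and $\sigma_i$. Since $k=2$, the $r$-th gate of a
strand is associated with its $r$-th window $\{a,b\}$, where $a$ precedes $b$ on the strand. A waiver acts
on this window, and a pin acts on $a$.

\subsection{The reduction}

We first write a word on the positions, divided into \emph{blocks}. For each tape $T_i$, a word $W_i$ is
formed as follows.
\begin{enumerate}
\item Write a block with the first occurrences of the first positions of the three strands.
\item Go through the positions $z$ of the chain in order. Let $\bar z$ be the position before $z$ in the
chain; the letter $\bar z^-$ is omitted below when $z=\alpha_1$. If $z$ is none of the $z_j$, write the
block $z^+\bar z^-$. If $z=z_j$, let $\{a,b\}$ be the window associated with gate $j$, and write the three
blocks
\[
b^+a^-g_j^+ \qquad\quad f_j^+g_j^- \qquad\quad f_j^-z^+\bar z^- .
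\]
\item Write the block $\beta_L^-$.
\item On each strand, go through the remaining windows $\{a,b\}$ in order, and write a block $b^+a^-$ for
each.
\end{enumerate}
The three terminals of $T_i$ occur once in $W_i$, and its other positions occur twice. The whole word is
\[
W_0\;\;W_1\,[\rho_0^-\pi_1^-]\;\;W_2\,[\rho_1^-\pi_2^-]\;\cdots\;W_N\,[\rho_{N-1}^-\pi_N^-]\;\;
[\pi_0^-\rho_N^-]\;\;[\sigma_N^-\cdots\sigma_0^-],
\]
where brackets delimit blocks.

Every constraint appears as a factor of a block, with one occurrence of each of its positions. The block
$b^+a^-g_j^+$ gives $\{a,b,g_j\}$ for a waiver, and gives $\{a,b\}$ and $\{a,g_j\}$ for a pin. The block
$f_j^-z^+\bar z^-$ gives $\{f_j,z\}$ and $\{z,\bar z\}$. Each block of length two is a constraint, and the
last block is $K$. When a block gives two constraints, we say that they \emph{overlap}. They then have
exactly one common position, and each constraint overlaps at most one other.

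For each constraint $C\ne K$ we add two vertices, the \emph{checkers} of $C$. Their occurrences are nested
and immediately surround the factor of $C$, inside its block. For $K$ we add a single checker $w_K$ in the
same way. Finally we guard every position. Let $G$ be the resulting circle graph.

\subsection{Basic properties of $G$}

\begin{lemma}\label{lem:adj}
The following hold in $G$.
\begin{enumerate}[(i)]
\item The neighbors of a checker of $C$ are the positions of $C$ and, if a constraint overlaps $C$, the
two checkers of that constraint.
\item Consecutive positions of a home are adjacent.
\item If gate $j$ is associated with the window $\{a,b\}$, then $g_j$ is adjacent to neither $a$ nor $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (i) is immediate from the way the checkers are inserted. Consecutive positions $u,v$ of a home
appear, up to exchanging them, in the order $u^+v^+u^-v^-$. This includes the pairs $\rho_{i-1},\pi_i$ and
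$\pi_0,\rho_N$, and gives (ii). For (iii), the order is $a^+b^+a^-g_j^+g_j^-b^-$.
\end{proof}

There are other edges between positions. They will do no harm, but we must account for them in the width.

\begin{lemma}\label{lem:width}
The graph $G$ has treewidth at most $5$ and pathwidth at most $11$.
\end{lemma}
\begin{proof}
For each block of $W_i$, form the bag of the positions $v$ of $T_i$ such that the factor from $v^+$ to
$v^-$ meets this block. Between two blocks, the positions of $T_i$ that have started but not ended are one
on each strand, at most one on the chain, and at most one of the form $f_j$ or $g_j$. So, for the three
blocks written for a gate, the bags are contained in
\[
\{a,b,g_j,\bar z,u,u'\},\qquad\{b,f_j,g_j,\bar z,u,u'\},\qquad\{b,f_j,z,\bar z,u,u'\},
\]
where $u,u'$ lie on the two other strands. The remaining bags have size at most five. We arrange these
bags in a path, in the order of $W_i$, and join the last one to the bag
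\[
Z_i=\{w_K,\pi_0,\rho_{i-1},\pi_i,\rho_i,\sigma_i\},
\]
where $\rho_{i-1}$ is omitted for $i=0$. We also join $Z_{i-1}$ to $Z_i$ for $1\le i\le N$. The bags
containing any given vertex form a subtree.

These bags cover the edges at $w_K$ and the edges between positions of the same tape. A position of $T_i$
that is not a terminal has both occurrences in $W_i$, so it is adjacent to no position of another tape.
Now let $u$ and $v$ be adjacent terminals of $T_i$ and $T_j$, with $i<j$. Then $u^-$ lies between $v^+$
and $v^-$. This excludes $u=\sigma_i$, which ends after $v$, and $u=\pi_i$ with $i\ge1$, which ends before
$W_{i+1}$. So either $u=\pi_0$, or $u=\rho_i$ and $j=i+1$. In both cases $u,v\in Z_j$.

It remains to add the other checkers and the guards. Consider a block other than the last one that gives
a constraint $C$, and possibly a second constraint $C'$. Its at most three positions lie in a common bag.
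We attach to that bag a new bag made of these positions and the two checkers of $C$. For each checker of
$C'$, we attach to the new bag a copy of it extended by this checker. For each guarded position $v$, we
attach $\{v,v',v''\}$ to a bag containing $v$. All bags have size at most six.

For the pathwidth, add $w_K$, $\pi_0$ and (for $i\ge1$) $\rho_{i-1}$ to all bags of $W_i$. List the bags
of $W_0$, then $Z_0$, then the bags of $W_1$, then $Z_1$, and so on. These bags have size at most nine.
The other checkers and the guards are inserted as above, in consecutive copies of a bag with at most three
extra vertices.
\end{proof}

\subsection{Safeness of the reduction}

For a placement $D$, let $\widehat D$ be $D$ together with the guard tokens. It dominates $G$: the guard
tokens dominate everything except the checkers, and $D$ meets every constraint.

\begin{lemma}\label{lem:safecircle}
Two placements $D,D'$ are connected if and only if $(G,\widehat D,\widehat{D'})$ is a yes-instance of
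\dsr.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adj}(ii), a slide inside a home is a move in $G$. This gives the direct implication.

For the converse, we follow the tokens individually. Each token of $D$ is assigned to the home in which it
starts. A token on a position \emph{stands for} this position. When two constraints overlap, a token on a
checker of either of them stands for their common position. A dominating set is \emph{regular} if each
guard token is on its own vertex $v'$ or $v''$, and each other token stands for a position of its home. By
Lemma~\ref{lem:adj}(i), in a regular set,
\begin{equation}\label{eq:star}
\text{a token that dominates a checker of $C$ stands for a position of $C$.}
\end{equation}
So the positions that the tokens stand for form a placement, which we call the \emph{shadow} of the set.
The set $\widehat D$ is regular with shadow $D$. It suffices to show that a move from a regular set to a
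dominating set preserves regularity, and changes the shadow by at most one slide inside a home.

A guard token cannot leave $\{v',v''\}$, and its moves do not change the shadow. So consider another
token, moving from $u$ to $v$. Let $C\neq K$ be the private constraint that Lemma~\ref{lem:private}(ii)
gives it in the shadow. By~\eqref{eq:star}, no other token dominates a checker of $C$. Hence each of $u$
and $v$ dominates both checkers of $C$. These checkers are not adjacent, so each of $u,v$ is a position of
$C$ or a checker of the constraint $C'$ that overlaps $C$.

Suppose that one of $u,v$ is a checker of $C'$. The other is adjacent to it, so it is a position of
$C\cap C'$. The token thus stands for the common position of $C$ and $C'$ before and after the move.

Otherwise $u$ and $v$ are adjacent positions of $C$. If the home of the token is a pair, then $C$ is this
pair. If it is a lane, then $u$ lies on the lane and $C$ has kind (C2) or (C3). By
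Lemma~\ref{lem:adj}(iii), $v$ is not the position $g_j$ that $C$ may contain, so $\{u,v\}$ is a window. In
both cases the token slides inside its home.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Given an instance $(F,A_s,A_t)$ of \satr, build the ring of type $2$, the graph $G$, and the placements
$D,D'$ that Lemma~\ref{lem:placements} gives for $h_{A_s},h_{A_t}$. This takes polynomial time. By
Lemmas~\ref{lem:ring}, \ref{lem:placements} and~\ref{lem:safecircle}, $(G,\widehat D,\widehat{D'})$ is a
yes-instance of \dsr{} if and only if $(F,A_s,A_t)$ is a yes-instance of \satr. We conclude with
Theorem~\ref{thm:sat} and Lemma~\ref{lem:width}.
\end{proof}

\section{PSPACE-hardness for planar graphs}\label{sec:planar}

In this section $k=3$. There are no lanes for the bits $s_i$ and no constraint $K$. A window is now the
closed neighborhood, in its lane, of its middle position.

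\subsection{The reduction}

For each gate $j$, let $\mu_j$ be the position it acts on if it is a pin, and the middle of the window it
acts on if it is a waiver. In the notation of Section~\ref{sec:tokens}, the $r$-th left gate has
$\mu_j=a_{r-1}+1$ in both cases, and symmetrically for right gates. So the positions $\mu_j$ are distinct
middles of windows, and they appear along each half in the order of their tape.

The graph $G'$ is built as follows; see Figure~\ref{fig}. We start from the disjoint union of the homes.
For each constraint of kind (C1) or (C3), we add two nonadjacent vertices, its \emph{checkers}, each
adjacent to the two positions of the constraint. For a constraint of kind (C2), the only \emph{checker} is
the middle of the window. For each waiver $j$, we add the edge $g_j\mu_j$. Finally we guard every position
that is not the middle of a window.

\begin{figure}[ht]
\centering
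\begin{tikzpicture}[P/.style={circle,fill,inner sep=1.8pt},Q/.style={draw,fill=white,inner sep=2pt}]
\foreach \x/\n in {0/w,7/p}{
\begin{scope}[xshift=\x cm]
\node[P,label=below:$z_j$] (z) at (0,0) {};
\node[P,label=below:$f_j$] (f) at (1.4,0) {};
\node[P,label=below:$g_j$] (g\n) at (2.8,0) {};
\node[P,label=right:$\mu_j$] (m\n) at (4.2,0) {};
\node[P] (u) at (4.2,.85) {}; \node[P] (d) at (4.2,-.85) {};
\draw (u)--(m\n)--(d) (f)--(g\n);
\foreach \y in {.45,.85}{
\node[Q] (c) at (.7,\y) {}; \draw (z)--(c)--(f);
\node[Q] (c) at (2.1,\y) {}; \draw (f)--(c)--(g\n);}
\end{scope}}
\draw (gw)--(mw);
\foreach \y in {.45,-.45}{\node[Q] (c) at (10.5,\y) {}; \draw (gp)--(c)--(mp);}
\end{tikzpicture}
\caption{A waiver (left) and a pin (right) in $G'$. Dots are positions, squares are added checkers, and
the vertical path is the lane. Guards are not shown.}\label{fig}
\end{figure}

\subsection{Basic properties of $G'$}

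\begin{lemma}\label{lem:planar}
The graph $G'$ is planar and has treewidth at most $3$.
\end{lemma}
\begin{proof}
Let $H$ consist of the lanes, the chains seen as paths, and an edge $z_j\mu_j$ for every gate. Adding a
vertex adjacent to one vertex, or to both ends of an edge, preserves planarity and treewidth at most $3$.
Such additions produce a supergraph of $G'$ from $H$: we add $f_j$ on the edge $z_j\mu_j$, then $g_j$ on
the edge $f_j\mu_j$, then the checkers and the guards. So it suffices to consider $H$.

Draw the $p$-half, the chain and the $q$-half of $T_i$ as three vertical paths, in this order from left to
right, each read from top to bottom. The edges $z_j\mu_j$ do not cross, since the gates appear in the same
order on the chain and on each half. Put the drawings of $T_0,\dots,T_N$ side by side. Draw the edges
$\rho_{i-1}\pi_i$ for $1\le i\le N$ at the bottom, and the edge $\rho_N\pi_0$ below them. This shows that
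$H$ is planar.

For the treewidth, place a pointer at the top of each of the three paths of $T_i$. For $j=1,\dots,L$,
advance the pointer of the chain to $z_j$, and the pointer of the relevant half to $\mu_j$. Then advance
all pointers to the bottom. Each time a pointer advances by one edge, create a bag with the two ends of
this edge and the two other pointers. We get a path of bags of size four that covers the three paths and
the edges $z_j\mu_j$. Its last bag contains $\pi_i$ and $\rho_i$, and we join it to
$Z_i=\{\pi_0,\rho_{i-1},\pi_i,\rho_i\}$, where $\rho_{i-1}$ is omitted for $i=0$. Joining $Z_{i-1}$ to
$Z_i$ for $1\le i\le N$ gives a tree decomposition of $H$ of width $3$.
\end{proof}

\subsection{Safeness of the reduction}

For a placement $D$, let $\widehat D$ again be $D$ together with the guard tokens. The guard tokens
dominate every vertex that is not a checker, and each checker of a constraint $C$ is dominated from every
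position of $C$. So $\widehat D$ dominates $G'$.

\begin{lemma}\label{lem:safeplanar}
Two placements $D,D'$ are connected if and only if $(G',\widehat D,\widehat{D'})$ is a yes-instance of
\dsr.
\end{lemma}
\begin{proof}
The direct implication holds because the homes are paths of $G'$.

For the converse, assign each token of $D$ to the home in which it starts. A token in its home
\emph{stands for} the position it occupies. A token of a lane is \emph{stray} if it sits outside the lane
on a neighbor of some position $\mu_j$ of this lane. This neighbor is the vertex $g_j$ of a waiver or a
checker of a pin, and we say that the token stands for $\mu_j$. A dominating set is \emph{regular} if each
guard token is on its own vertex $v'$ or $v''$, and each other token is in its home or stray.

In a regular set, property~\eqref{eq:star} holds with one exception: a stray token on $g_j$ dominates the
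checkers of $\{f_j,g_j\}$. This constraint is met by the token of the pair anyway. So the positions that
the tokens stand for again form a placement, the \emph{shadow}. As in Lemma~\ref{lem:safecircle}, we show
that a move preserves regularity and changes the shadow by at most one slide inside a home. This is clear
for guard tokens. Consider another token, moving from $u$ to $v$.

\smallskip
\noindent\emph{The home of the token is a lane.} Let $C$ be the private constraint that
Lemma~\ref{lem:private}(ii) gives it in the shadow. No other token dominates a checker of $C$, so each of
$u,v$ dominates all checkers of $C$. If $C$ had kind (C3), then $u$ and $v$ would be the two positions of
$C$, which are not adjacent. So $C$ has kind (C2), and $u,v\in N[\mu]$, where $\mu$ is the middle of the
window. The neighbors of $\mu$ are pairwise nonadjacent, so one of $u,v$ is $\mu$. If the other lies on
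the lane, the token slides inside its home. Otherwise the token becomes stray or ceases to be stray, and
it stands for $\mu$ before and after the move.

\smallskip
\noindent\emph{The home of the token is a pair.} If no other token dominates the checkers of this pair,
then $v$ dominates both of them, so $v$ is the other position of the pair. Otherwise the pair is
$f_jg_j$ for a waiver $j$, and a stray token sits on $g_j$. This stray token dominates the checkers of the
private constraint given to it by Lemma~\ref{lem:private}(ii). That constraint must therefore be the one
with checker $\mu_j$, which contains $g_j$. So gate $j$ is strict, $z_j$ is empty, and $u=f_j$. The moving
token is then the only one to dominate the checkers of $\{f_j,z_j\}$. This forces $v=z_j$, which is
impossible since $f_j$ and $z_j$ are not adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Given an instance $(F,A_s,A_t)$ of \satr, build in polynomial time the ring of type $3$, the graph $G'$,
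and the placements $D,D'$ for $h_{A_s},h_{A_t}$. By Lemmas~\ref{lem:ring}, \ref{lem:placements}
and~\ref{lem:safeplanar}, $(G',\widehat D,\widehat{D'})$ is a yes-instance of \dsr{} if and only if
$(F,A_s,A_t)$ is a yes-instance of \satr. We conclude with Theorem~\ref{thm:sat} and
Lemma~\ref{lem:planar}.
\end{proof}

By Lemma~\ref{lem:private}(ii), a placement never has two tokens on the same position. Hence both
reductions remain correct when tokens are not allowed to share a vertex.

\end{document}
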